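\documentclass{amsart}

\title[Truncated polynomial algebras with arbitrary exponents]{On the algebraic $K$-theory of truncated polynomial algebras with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
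\newcommand{\sma}{\wedge}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\Db}{\overline{D}}

\begin{document}

\begin{abstract}
We compute the algebraic $K$-groups of $k[x_1,\ldots,x_n]/(x_1^{a_1},\ldots,x_n^{a_n})$ relative to those of $k$, in all degrees and for all exponents, when $k$ is a regular noetherian $\bF_p$-algebra. For a perfect field the answer is an explicit finite sum of groups of Witt vectors. In general it is a finite sum of groups of de Rham--Witt forms and their quotients by an iterated Verschiebung. As an application we obtain a closed formula for the $K$-groups of the group algebra of any finite abelian $p$-group over a perfect field of characteristic $p$.

The proof uses topological cyclic homology. We show that in each weight the Frobenius is given by a triangular matrix, and we find its equalizer with the canonical map by elimination.
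\end{abstract}

\maketitle

\section{Introduction}
In 2012, Angeltveit, Gerhardt, Hill and Lindenstrauss \cite{AGHL} studied the algebraic $K$-theory of
\[
A=k[x_1,\ldots,x_n]/(x_1^{a_1},\ldots,x_n^{a_n}), \qquad a_i\geq 2,
\]
over a perfect field $k$ of characteristic $p>0$. They constructed a spectral sequence for it, and they determined the groups when $p$ divides none of the $a_i$. Here we remove the hypothesis on the exponents, and we allow $k$ to be any regular noetherian $\bF_p$-algebra. Write $(x)$ for the ideal $(x_1,\ldots,x_n)$, so that
\[
K_q(A)\cong K_q(k)\oplus K_q(A,(x)).
\]
We compute the second summand. It contains as a direct summand the multi-relative group $\widetilde K_q(A)=K_q(A,(x_1),\ldots,(x_n))$ considered in \cite{AGHL}.

In one variable, the computation for perfect fields is due to Hesselholt and Madsen \cite{HM97b}, who later placed the groups for smooth $k$ in a long exact sequence of big de Rham--Witt groups \cite{HM01}. Speirs \cite{Sp} and Sulyma \cite{Su} gave new proofs for perfect fields, and Riggenbach \cite{Ri} treated perfectoid rings, among others. In several variables, $K_2$ over a perfect field is covered by work of van der Kallen and Stienstra \cite{vdKS}. Recently Moselle \cite{Mo} used assembly for cyclic subgroups to compute all the groups when $k$ is finite and $a_1=\cdots=a_n=p$. To our knowledge, that is the only case with $n\geq 2$ and $p\mid a_1\cdots a_n$ that had been computed in all degrees.

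To state the answer we need some notation. A \emph{weight} is a vector $m\in\bN_0^n$. Its support is $\supp(m)=\{i: m_i>0\}$, and it is \emph{primitive} if some $m_i$ is prime to $p$. Let $a_i'$ be the prime-to-$p$ part of $a_i$. For $I\subset\supp(m)$ put
\begin{align*}
\alpha(m)&=\min\{v_p(a_i) : i\in\supp(m),\ a_i'\mid m_i\},\\
\deg_I(m)&=\sum_{i\in I}\Big(2\Big\lceil\frac{m_i}{a_i}\Big\rceil-1\Big)+\sum_{i\notin I}2\Big\lfloor\frac{m_i}{a_i}\Big\rfloor,
\end{align*}
where $\min\varnothing=\infty$. For each primitive $m$, fix an index $u=u(m)$ with $p\nmid m_u$. Let $\cJ_q$ be the set of pairs $(m,I)$ such that $m$ is primitive, $u\in I\subset\supp(m)$, and $|I|\equiv q\pmod 2$. For such a pair let
\[
\ell_q(m,I)=\#\{r : 0\leq r<\alpha(m),\ \deg_I(p^rm)\leq q\}.
\]
This number is zero for all but finitely many elements of $\cJ_q$. We write $W_s(k)$ for the $p$-typical Witt vectors of length $s$, with $W_0(k)=0$.

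\begin{theorem}\label{t:perfect}
Let $k$ be a perfect field of characteristic $p$. For all exponents $a_1,\ldots,a_n$ and all $q$,
\[
K_q(A,(x))\cong\bigoplus_{(m,I)\in\cJ_q}W_{\ell_q(m,I)}(k).
\]
The group $\widetilde K_q(A)$ is the sum of the terms in which every $m_i$ is positive.
\end{theorem}

If $p$ divides none of the $a_i$, then $\alpha(m)$ is $0$ or $\infty$. The weights of full support that contribute are those with $a_i\nmid m_i$ for all $i$, and the sets $I$ index a basis of the exterior algebra on $n-1$ generators found in \cite{AGHL}.

Over a regular ring, Witt vectors are replaced by the de Rham--Witt forms $W_s\Omega_k^j$, and some of the summands become larger. For primitive $m$ with $\alpha(m)<\infty$, fix an index $w=w(m)$ at which the minimum defining $\alpha(m)$ is attained. If $\alpha(m)=\infty$, put $w=u$. Let
\[
I^*=\begin{cases} I & \text{if $w\in I$},\\ (I\setminus\{u\})\cup\{w\} & \text{if $w\notin I$}.\end{cases}
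\]
We call $(m,I)\in\cJ_q$ \emph{exceptional} if $q=\deg_{I^*}(p^rm)$ for some integer $r\geq\alpha(m)$. With $\ell=\ell_q(m,I)$, put
\[
\cW^j_q(m,I)=\begin{cases} W_{\ell+1}\Omega^j_k/V^\ell\Omega^j_k & \text{if $(m,I)\in\cJ_q$ is exceptional},\\ W_\ell\Omega^j_k & \text{otherwise}.\end{cases}
\]

\begin{theorem}\label{t:regular}
Let $k$ be a regular noetherian $\bF_p$-algebra, or more generally a filtered colimit of smooth $\bF_p$-algebras. For all exponents $a_1,\ldots,a_n$ and all $q$ there is an isomorphism of abelian groups, natural in $k$,
\[
K_q(A,(x))\cong\bigoplus_{j\geq0}\ \bigoplus_{(m,I)\in\cJ_{q-j}}\cW^j_{q-j}(m,I).
\]
The group $\widetilde K_q(A)$ is the sum of the terms in which every $m_i$ is positive.
\end{theorem}

For $n=1$ and $p\mid a_1$, the exact sequence of \cite{HM01} describes these groups as extensions of a kernel by a cokernel of the Verschiebung. Theorem~\ref{t:regular} gives the groups themselves.

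The number of summands of each kind is given by a rational generating function, which we determine in Theorem~\ref{t:count}. It is especially simple when all the exponents are powers of $p$, in which case $A$ is a group algebra.

\begin{theorem}\label{t:group}
Let $k$ be a perfect field of characteristic $p$ and let $G$ be a finite abelian $p$-group. Let $\rho_r$ be the minimal number of generators of the subgroup $G^{p^r}$ of $p^r$-th powers. Then $K_q(k[G])$ is the direct sum of $K_q(k)$ and finitely many groups $W_s(k)$. For each $r\geq0$, the number of these with $s>r$ is the coefficient of $z^q$ in
\[
\big(|G^{p^r}|-|G^{p^{r+1}}|\big)\,\frac{z}{(1-z^2)^2(1-z)^{\rho_r-1}}.
\]
\end{theorem}

The cyclic case is contained in \cite{HM97b}, and the elementary abelian case over a finite field is the theorem of Moselle mentioned above. For earlier work on $K_2(k[G])$ see \cite{Mag,GT}.

Our method builds on that of Speirs \cite{Sp}. He uses the Nikolaus--Scholze formula \cite{NS} for topological cyclic homology, and he observes that along a sequence of weights $m,pm,p^2m,\ldots$ the Frobenius is an isomorphism at first and the canonical map is an isomorphism afterwards. The bookkeeping by floors and ceilings appears in one variable in \cite{Su}. In several variables each weight splits into many pieces, which make this transition at different times. Moreover, the splitting comes from the variable $x_u$ at the start of the sequence and from $x_w$ later on. The main new point is that the Frobenius is still triangular with respect to these splittings. This lets us solve for the kernel directly, with no differentials or extensions left to determine.

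The isomorphisms above depend on choices made over $\bF_p$, and we do not claim that they respect products or automorphisms of $A$. We also do not address the torsion for $k=\bZ$, where the ranks are computed in \cite{AGHL}.

\subsection{Organization}
In \S\ref{s:weights} we fix notation for de Rham--Witt forms and prove a lemma on weights. In \S\ref{s:cyclotomic} we recall what we need about cyclotomic spectra and compute the homotopy groups of our building blocks. In \S\ref{s:K} we decompose the relative $K$-theory by weight and prove triangularity. Theorems~\ref{t:perfect} and \ref{t:regular} are proved in \S\ref{s:regular}, and Theorem~\ref{t:group} in \S\ref{s:count}.

\section{De Rham--Witt forms and weights}\label{s:weights}

\subsection{De Rham--Witt forms}
We use the $p$-typical de Rham--Witt complex $W_s\Omega^*_k$ of \cite{Il}, with its operators $R$, $F$, $V$ and $d$. Thus $W_s\Omega^0_k=W_s(k)$ and $W_1\Omega^*_k=\Omega^*_k$, and we put $W_0\Omega^*_k=0$. The functors $W_s\Omega^j$ commute with filtered colimits. They vanish for $j>0$ on perfect fields, and for $j>\dim k$ on smooth $\bF_p$-algebras. For smooth $k$ the restriction $R$ is onto, and by \cite[I.3.2]{Il}
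\begin{equation}\label{eq:kerR}
\ker\big(R\colon W_{s+1}\Omega^j_k\to W_s\Omega^j_k\big)=V^s\Omega^j_k+dV^s\Omega^{j-1}_k.
\end{equation}

\subsection{Weights}
Fix a primitive weight $m$ with $\alpha=\alpha(m)\geq1$, and let $u$ and $w$ be the chosen indices. For $u\in I\subset\supp(m)$ and $r\geq0$ put
\begin{equation}\label{eq:e}
e_{I,r}=\begin{cases}\deg_I(p^rm) & r<\alpha,\\ \deg_{I^*}(p^rm) & r\geq\alpha.\end{cases}
\end{equation}
Note that $e_{I,r}\equiv|I|\pmod2$.

\begin{lemma}\label{l:weights}
With this notation the following hold.
\begin{enumerate}
\item If $i\in\supp(m)$ and $a_i\mid p^rm_i$ for some $r$, then $v_p(a_i)\geq\alpha$.
\item We have $a_u\nmid p^rm_u$ for $r<\alpha$, and $a_w\mid p^rm_w$ for $r\geq\alpha$.
\item The sequence $e_{I,r}$ tends to infinity. It satisfies $e_{I,r}\leq e_{I,r+1}$ for all $r$, with strict inequality for $r\geq\alpha$.
\end{enumerate}
\end{lemma}

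\begin{proof}
If $a_i\mid p^rm_i$ then $a_i'\mid m_i$, which gives (1). If $a_u\mid p^rm_u$ then $r\geq v_p(a_u)\geq\alpha$. Since $a_w=p^\alpha a_w'$ and $a_w'\mid m_w$ when $\alpha$ is finite, (2) follows.

For a fixed set $J$, each term of $\deg_J(p^rm)$ is nondecreasing in $r$, and the terms indexed by $\supp(m)$ tend to infinity. By (2), the term indexed by $w$ is strictly increasing for $r\geq\alpha$. It remains to compare $e_{I,\alpha-1}$ with $e_{I,\alpha}$ when $\alpha<\infty$ and $w\notin I$, and only the terms indexed by $u$ and $w$ need attention. Put $y=p^{\alpha-1}m_u/a_u$ and $y'=p^{\alpha-1}m_w/a_w$. By (2), $y$ is not an integer, and $py'$ is an integer larger than $y'$. Therefore
\[
(2\lceil y\rceil-1)+2\lfloor y'\rfloor=2\lfloor y\rfloor+2\lfloor y'\rfloor+1\leq2\lfloor py\rfloor+(2py'-1).\qedhere
\]
\end{proof}

In particular, an exceptional pair $(m,I)\in\cJ_q$ has $\ell_q(m,I)=\alpha(m)$.

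\section{Cyclotomic spectra}\label{s:cyclotomic}
Let $\bT$ be the circle group. Following \cite{NS}, we work with spectra with a $\bT$-action in the Borel sense. Let $Y$ be a connective cyclotomic spectrum whose homotopy groups are killed by $p$. Then $Y^{t\bT}$ is $p$-complete, and there are canonical equivalences
\[
Y^{t\bT}\simeq(Y^{tC_p})^{h\bT},\qquad Y^{tC_{p^{s+1}}}\simeq(Y^{tC_p})^{hC_{p^s}}
\]
by \cite[Lemmas II.4.1 and II.4.2]{NS}. We write $\varphi$ for the Frobenius $Y\to Y^{tC_p}$ and for the maps it induces on homotopy fixed points. By \cite[\S II.4]{NS},
\begin{equation}\label{eq:NS}
\TC(Y)\simeq\hofib\big(\varphi-\can\colon Y^{h\bT}\to Y^{t\bT}\big).
\end{equation}

From now until the proof of Theorem~\ref{t:regular}, $k$ denotes a smooth $\bF_p$-algebra. We put
\[
X=\THH(k),\qquad\cR_k=X^{h\bT},\qquad\cP_k=X^{t\bT},
\]
and for $k=\bF_p$ we call these $T$, $\cR$ and $\cP$. By \cite[\S IV.4]{NS} there is a $\bT$-equivariant $E_\infty$ map $H\bZ\to T$, with trivial action on the source, and
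\[
\pi_*\cR=\bZ_p[\sigma,t]/(\sigma t-p),\qquad\pi_*\cP=\bZ_p[t^{\pm1}].
\]
Here $|\sigma|=2$, and $t$, of degree $-2$, is the image of the Euler class of the standard character of $\bT$. We have $\can(t)=t$. Up to units of $\bZ_p$ we have $\varphi(t)=pt$ and $\varphi(\sigma)=t^{-1}$.

\subsection{Modules over $\cR$ and $\cP$}
For an $\cR$-module $N$, let $\varphi^*N$ and $\can^*N$ be its base changes along the two ring maps $\cR\to\cP$. There are natural maps
\[
\varphi\colon\cR_k\otimes_\cR N\to\cP_k\otimes_\cP\varphi^*N,\qquad
\can\colon\cR_k\otimes_\cR N\to\cP_k\otimes_\cP\can^*N.
\]
For a finite spectrum $B$ with $\bT$-action, let $L(B)$ be the $\cR$-module $(T\sma B)^{h\bT}$. The next lemma is standard; compare \cite[Lemma IV.4.12]{NS}.

\begin{lemma}\label{l:basechange}
For every $T$-module $Z$ in spectra with $\bT$-action, the natural maps
\[
Z^{h\bT}\otimes_\cR L(B)\to(Z\sma B)^{h\bT},\qquad Z^{t\bT}\otimes_\cR L(B)\to(Z\sma B)^{t\bT}
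\]
are equivalences. In particular $L(B')\otimes_\cR L(B)\simeq L(B'\sma B)$.
\end{lemma}

\begin{proof}
Since $B\bT$ is simply connected, a $\bT$-action on an $H\bZ$-module with a single nonzero homotopy group is trivial. The Postnikov tower of $H\bZ\sma B$ then shows that it lies in the thick subcategory generated by $H\bZ$. Hence $T\sma B$ lies in the thick subcategory generated by $T$. Both maps are transformations of exact functors of the $T$-module $T\sma B$, and they are equivalences on $T$.
\end{proof}

Let $\cS$ be $\cR$ or $\cP$. For a nonzero homogeneous $f\in\pi_*\cS$, let $\cS/f$ be the cofiber of $f\colon\Sigma^{|f|}\cS\to\cS$. As $\pi_*\cS$ is a domain, $\pi_*(\cS/f)=(\pi_*\cS)/f$ is concentrated in even degrees.

\begin{lemma}\label{l:cyclic}
Let $f,g\in\pi_*\cS$ be nonzero and homogeneous.
\begin{enumerate}
\item An $\cS$-linear map $\cS/f\to\cS/g$ of even degree is determined up to homotopy by the image of $1$, which may be any homogeneous element killed by $f$. In particular, multiplication by a multiple of $f$ is null on $\cS/f$.
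\item An $\cS$-linear map $\cS/f\to\cS/g$ of odd degree is a $\pi_*\cS$-multiple of the composite $\beta\colon\cS/f\to\Sigma^{|f|+1}\cS\to\Sigma^{|f|+1}\cS/g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Map the cofiber sequence defining $\cS/f$ into $\cS/g$, and use that $\pi_*(\cS/g)$ is even and generated by $1$.
\end{proof}

Let $\bC(c)$ be the character of $\bT$ of weight $c$. Its Euler class is $ct$, and there is a cofiber sequence
\begin{equation}\label{eq:gysin}
\bT/C_{c+}\to S^0\to S^{\bC(c)}.
\end{equation}
Dualizing gives $T^{hC_{p^s}}\simeq\cR/p^st$. Applying Lemma~\ref{l:basechange} to the dual of $\bT/C_{p^s+}$, with $Z=X$ and $Z=X^{tC_p}$, we get
\[
X^{hC_{p^s}}\simeq\cR_k/p^st,\qquad X^{tC_{p^s}}\simeq\cP_k/p^s,\qquad(X^{tC_p})^{hC_{p^s}}\simeq\cP_k/p^{s+1}.
\]
Under these equivalences, the maps $\varphi$ and $\can$ out of $X^{hC_{p^s}}$ are the ones attached above to $N=\cR/p^st$. The two resulting descriptions of $X^{tC_{p^{s+1}}}$ agree. Indeed, the comparison is base changed from a self-map of $\cP/p^{s+1}$ that preserves $1$, and Lemma~\ref{l:cyclic}(1) applies.

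\subsection{Bigradings}
We need three families of graded groups:
\[
E_s=\pi_*(\cP_k/p^s),\qquad D_s=\pi_*(\cR_k/p^st),\qquad\Db_s=\pi_*(\cR_k/p^s).
\]
We will split each of them, naturally in $k$, into pieces of bidegree $(j,i)$ and total degree $j+2i$. We call $j$ the \emph{form degree}. A superscript such as $\geq0$ denotes the sum over all $j$ and over all $i$ in the indicated range.

Let $\TR^s(k)=X^{C_{p^{s-1}}}$ be the genuine fixed point spectrum, with $\TR^0(k)=0$. The ring map $\Gamma\colon\TR^s(k)\to X^{hC_{p^{s-1}}}$ commutes with $F$, $V$ and Connes' operator $d$. Put $\Gh=\varphi\Gamma\colon\TR^s(k)\to X^{tC_{p^s}}$. We use the following known results.

\begin{theorem}\label{t:known}
Let $k$ be a smooth $\bF_p$-algebra.
\begin{enumerate}
\item \textup{(\cite{HM97a}, \cite[\S II.4]{NS})} The following square is homotopy cartesian.
\[
\xymatrix{\TR^{s+1}(k)\ar[r]^-{\Gamma}\ar[d]_R & X^{hC_{p^s}}\ar[d]^{\can}\\ \TR^s(k)\ar[r]^-{\Gh} & X^{tC_{p^s}}}
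\]
\item \textup{(\cite[Theorem B]{He96})} There are natural ring maps $W_s\Omega^*_k\to\TR^s_*(k)$ commuting with $R$, $F$, $V$ and $d$. If $\sigma_s$ generates $\TR^s_2(\bF_p)\cong\bZ/p^s$, they induce isomorphisms $W_s\Omega^*_k[\sigma_s]\cong\TR^s_*(k)$.
\item \textup{(\cite[Proposition 6.6]{He18}; also \cite[Corollary 8.18]{BMS} with \cite[Corollary II.4.9]{NS})} The map $\Gh$ is an isomorphism on homotopy groups in all sufficiently large degrees. For $k=\bF_p$ this holds in all degrees $\geq0$.
\end{enumerate}
\end{theorem}

We normalize $\sigma_s$ by $\Gh(\sigma_s)=t^{-1}$, so that $F\sigma_{s+1}=\sigma_s$. By (2) and (3), $\Gh$ identifies $E_s$ with $\TR^s_*(k)[\sigma_s^{-1}]$. Thus
\[
E_s=\bigoplus_{j\geq0,\ i\in\bZ}E_s^{j,i},\qquad E_s^{j,i}=t^{-i}\,\Gh(W_s\Omega^j_k)\cong W_s\Omega^j_k,
\]
and $\Gh$ maps $\TR^s_*(k)$ isomorphically onto $E_s^{\geq0}$.

\begin{lemma}\label{l:homogeneous}
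The map $E_s\to E_{s'}$ induced by a $\cP$-linear map $\cP/p^s\to\cP/p^{s'}$ preserves the form degree if its degree is even, and raises the form degree by one if its degree is odd.
\end{lemma}

\begin{proof}
We may assume $s,s'\geq1$. The operators $F$, $V$ and $d$ on the spectra $(X^{tC_p})^{hC_{p^{s-1}}}$ come from stable $\bT$-maps between duals of orbits. By Lemma~\ref{l:basechange} they are therefore induced by $\cP$-linear maps between the modules $\cP/p^s$, and these maps do not depend on $k$. Since the operators commute with $\Gh$ and with $t$, we see that $F$ and $V$ preserve the form degree and that $d$ raises it by one.

We have $F(1)=1$ and $V(1)=p$. By Lemma~\ref{l:cyclic}(1), every map of even degree is a $\pi_*\cP$-multiple of $F^{s-s'}$ if $s\geq s'$, and of $V^{s'-s}$ if $s\leq s'$. This proves the first claim.

By Lemma~\ref{l:cyclic}(2), on $\cP/p^s$ we have $d=ct^{-1}\beta$ for some $c\in\bZ_p$. For $k=\bF_p[y]$ the form $d[y]\in W_s\Omega^1_k$ is not divisible by $p$, so $c$ is a unit. Hence $\beta$ raises the form degree by one when $s=s'$. For $s\neq s'$, the map $\beta$ is obtained from this case by composing with a power of $F$ or $V$. The second claim now follows from Lemma~\ref{l:cyclic}(2).
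\end{proof}

\begin{lemma}\label{l:D}
For $s\geq0$ there is a natural decomposition $D_s=\bigoplus D_s^{j,i}$ such that $\varphi\colon D_s\to E_{s+1}$ and $\can\colon D_s\to E_s$ preserve bidegrees. In bidegree $(j,i)$, the map $\varphi$ is bijective if $i\geq0$, and $\can$ is bijective if $i<0$.
\end{lemma}

\begin{proof}
Define
\[
D_s^{j,i}=\begin{cases}\Gamma(W_{s+1}\Omega^j_k\cdot\sigma_{s+1}^i) & i\geq0,\\ t^{-i}\,\Gamma(W_{s+1}\Omega^j_k) & i<0.\end{cases}
\]
We have $\varphi\Gamma=\Gh$ and $\can\,\Gamma=\Gh R$. Moreover $\varphi$ and $\can$ send $t$ and $\Gamma(\sigma_{s+1})$ into the image of $\pi_*\cP$. So both maps send $D_s^{j,i}$ to bidegree $(j,i)$, and $\varphi$ is bijective there for $i\geq0$.

The element $t$ acts as zero on $D_0$, and $V$ and $d$ are $\cR$-linear. By \eqref{eq:kerR}, $t$ therefore kills the image under $\Gamma$ of the kernel of $R\colon W_{s+1}\Omega^j_k\to W_s\Omega^j_k$. For $i<0$ this exhibits $D_s^{j,i}$ as a quotient of $W_s\Omega^j_k$. The composite of the quotient map with $\can$ is the isomorphism $t^{-i}\Gh\colon W_s\Omega^j_k\to E_s^{j,i}$. Hence $\can\colon D_s^{j,i}\to E_s^{j,i}$ is bijective for $i<0$.

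It follows that $\can-\Gh\colon D_s\oplus\TR^s_*(k)\to E_s$ is onto. By the Mayer--Vietoris sequence of Theorem~\ref{t:known}(1), $\Gamma$ maps $\TR^{s+1}_*(k)$ isomorphically onto $\can^{-1}(E_s^{\geq0})$. This subgroup is thus the direct sum of the $D_s^{j,i}$ with $i\geq0$, and those with $i<0$ form a complement.
\end{proof}

\begin{lemma}\label{l:Dbar}
For $s\geq1$ there is a natural decomposition $\Db_s=\bigoplus\Db_s^{j,i}$ such that $\varphi,\can\colon\Db_s\to E_s$ preserve bidegrees. In bidegree $(j,i)$, the map $\varphi$ is bijective if $i>0$, and $\can$ is bijective if $i<0$. Moreover
\[
\Db_s^{j,0}\cong W_{s+1}\Omega^j_k/V^s\Omega^j_k.
\]
\end{lemma}

\begin{proof}
The octahedral axiom gives a cofiber sequence $\cR/t\to\cR/p^st\to\cR/p^s$, in which the first map sends $1$ to $p^s$ and the second sends $1$ to $1$. By Lemma~\ref{l:cyclic}(1) the first map is $V^s$. Base change along $\varphi$ gives a commutative diagram with exact rows
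\[
\xymatrix{
D_0\ar[r]^{V^s}\ar[d]^\varphi & D_s\ar[r]^{\pi}\ar[d]^\varphi & \Db_s\ar[r]^\delta\ar[d]^\varphi & D_0\ar[d]^\varphi\\
E_1\ar[r]^{V^s} & E_{s+1}\ar[r]^{F} & E_s\ar[r]^{\delta'} & E_1,}
\]
where $\delta$ and $\delta'$ have degree $-1$. The maps $F$ and $V^s$ preserve bidegrees; in the top row this is the projection formula $V^s(\omega\sigma_1^i)=V^s(\omega)\sigma_{s+1}^i$. By Lemma~\ref{l:homogeneous}, $\delta'$ has bidegree $(1,-1)$. Note also that $\varphi$ maps $D_0=\THH_*(k)$ isomorphically onto $E_1^{\geq0}$.

Let $b\colon\Sigma^2\cR/p^{s-1}t\to\cR/p^s$ be the map sending $1$ to $\sigma$, and define
\[
\Db_s^{j,i}=\begin{cases}b(D_{s-1}^{j,i-1}) & i>0,\\ \pi(D_s^{j,i}) & i\leq0.\end{cases}
\]
By Lemmas~\ref{l:homogeneous} and \ref{l:D}, both $\varphi$ and $\can$ send $\Db_s^{j,i}$ into $E_s^{j,i}$. The maps $\varphi^*b$ and $\can^*\pi$ are equivalences, since they send $1$ to a unit of $\pi_*(\cP/p^s)$. The bijectivity statements therefore follow from Lemma~\ref{l:D}.

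The kernel of $\pi$ is the bigraded subgroup $V^sD_0$. This gives the formula for $\Db_s^{j,0}$, and shows that the sum of the $\Db_s^{j,i}$ with $i\leq0$ is direct. Applying $\varphi$ shows that the sum over all $i$ is direct.

It remains to prove that this sum contains every $g\in\Db_s$. After subtracting an element of $\Db_s^{>0}$ we may assume that $\varphi(g)\in E_s^{\leq0}$. Then $\varphi\delta(g)=\delta'\varphi(g)$ lies in both $E_1^{\geq0}$ and $E_1^{<0}$, so $\delta(g)=0$. Write $g=\pi(y+y')$ with $y\in D_s^{\leq0}$ and $y'\in D_s^{>0}$. Comparing bidegrees gives $F\varphi(y')=0$. By exactness of the bottom row, $\varphi(y')=V^s\varphi(y'')$ for some $y''\in D_0^{>0}$. Since $\varphi$ is injective on $D_s^{>0}$, we get $y'=V^sy''$, and hence $g=\pi(y)$.
\end{proof}

\section{Algebraic $K$-theory calculations}\label{s:K}
The ideal $(x)$ is nilpotent, so the cyclotomic trace $K(A,(x))\to\TC(A,(x))$ is an equivalence \cite[Theorem 7.0.0.2]{DGM}. We describe the target in terms of data that do not depend on $k$.

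\begin{defn}
A \emph{chain} $N$ is a sequence of $\cR$-modules $N_r$, $r\geq0$, with equivalences of $\cP$-modules $\psi_r\colon\varphi^*N_r\to\can^*N_{r+1}$. Tensor products of chains are formed termwise. We put
\[
\TC(k;N)=\hofib\Big(\prod_{r\geq0}\cR_k\otimes_\cR N_r\xrightarrow{\ \psi\varphi-\can\ }\prod_{r\geq0}\cP_k\otimes_\cP\can^*N_r\Big),
\]
where $\psi\varphi$ maps the factor indexed by $r$ to the factor indexed by $r+1$.
\end{defn}

Let $\Pi_a$ be the pointed monoid $\{0,1,x,\ldots,x^{a-1}\}$ with $x^a=0$. Its cyclic bar construction splits by total degree in $x$ as a wedge of finite complexes $B_a(c)$, $c\geq0$, with $\bT$-action, and $B_a(0)=S^0$. For a weight $m$ put
\[
B(m)=B_{a_1}(m_1)\sma\cdots\sma B_{a_n}(m_n).
\]
Edgewise subdivision makes $B(pm)$ a finite $C_p$-complex with fixed set $B(m)$. We recall from \cite{HM97a} and \cite[\S3]{Sp} that
\[
\THH(A)\simeq\bigvee_mX\sma B(m),
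\]
and that the Frobenius is given on the summand of weight $m$ by
\begin{equation}\label{eq:frob}
X\sma B(m)\xrightarrow{\varphi\sma1}X^{tC_p}\sma B(m)\longrightarrow(X\sma B(pm))^{tC_p}.
\end{equation}
The second map is induced by the inclusion of the fixed set. It is an equivalence because the quotient $B(pm)/B(m)$ is built from finitely many free $C_p$-cells.

Take $k=\bF_p$ and pass to homotopy $\bT$-fixed points. By Lemma~\ref{l:basechange}, the second map of \eqref{eq:frob} becomes an equivalence $\varphi^*L(B(m))\to\can^*L(B(pm))$. So the modules $L(B(p^rm))$ form a chain, which we call $N(m)$. In the same way the modules $L(B_a(p^rc))$ form a chain $N(a,c)$. Homotopy fixed points and the Tate construction are lax symmetric monoidal, so Lemma~\ref{l:basechange} gives
\begin{equation}\label{eq:tensor}
N(m)\simeq\bigotimes_{i\in\supp(m)}N(a_i,m_i).
\end{equation}

\begin{prop}\label{p:split}
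There is an equivalence, natural in $k$,
\[
K(A,(x))\simeq\prod_{m\ \mathrm{primitive}}\TC(k;N(m)).
\]
The spectrum $\widetilde K(A)$ corresponds to the factors in which every $m_i$ is positive.
\end{prop}

\begin{proof}
The spectrum $\THH(A,(x))$ is the wedge of the $X\sma B(m)$ with $m\neq0$. The connectivity of $B(m)$ tends to infinity with $m$, by the description of $B_a(c)$ recalled in the next proof. So the wedge is also a product, and the same is true after taking homotopy orbits. Hence both $(-)^{h\bT}$ and $(-)^{t\bT}$ carry it to a product.

Every nonzero weight is uniquely of the form $p^rm$ with $m$ primitive. Now apply \eqref{eq:NS} and Lemma~\ref{l:basechange}. On homotopy fixed points the second map of \eqref{eq:frob} is $\cP_k$-linear and natural in $k$, so it is the base change of the corresponding map for $\bF_p$. This identifies the Frobenius with $\psi\varphi$. The last statement holds because $A\to A/(x_i)$ induces the projection onto the weights with $m_i=0$.
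\end{proof}

\begin{lemma}\label{l:onevar}
For $c\geq1$ we have $L(B_a(c))\simeq\Sigma^{2\lceil c/a\rceil-1}\cR/g_a(c)$, where
\[
g_a(c)=\begin{cases}ct & a\nmid c,\\ a & a\mid c.\end{cases}
\]
The two cells of this module lie in degrees $2\lceil c/a\rceil-1$ and $2\lfloor c/a\rfloor$.
\end{lemma}

\begin{proof}
Put $h=\lceil c/a\rceil-1$ and $\lambda=\bC(1)\oplus\cdots\oplus\bC(h)$. By \cite[Theorem B]{HM97b}, if $a\nmid c$ then $B_a(c)\simeq S^\lambda\sma\bT/C_{c+}$, and if $a\mid c$ then $B_a(c)$ is the cofiber of the projection
\[
S^\lambda\sma\bT/C_{c/a+}\to S^\lambda\sma\bT/C_{c+}.
\]
In the first case use $H\bZ\sma S^\lambda\simeq\Sigma^{2h}H\bZ$, and the equivalence $L(\bT/C_{c+})\simeq\Sigma\cR/ct$ given by \eqref{eq:gysin}. In the second case the reduced homology of $B_a(c)$ is $\bZ/a$, concentrated in degree $2h+1$. So $H\bZ\sma B_a(c)\simeq\Sigma^{2h+1}H\bZ/a$ with trivial action, and we extend scalars to $T$. In both cases the second cell has degree $2h+2+|g_a(c)|=2\lfloor c/a\rfloor$.
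\end{proof}

Thus $N(m)_r$ is a shift of the Koszul complex on the elements $g_{a_i}(p^rm_i)$. We will see that one of these elements divides all the others. For $1\leq\alpha\leq\infty$ put
\[
f_r=\begin{cases}p^rt & r<\alpha,\\ p^\alpha & r\geq\alpha,\end{cases}\qquad\quad\mu_r=\min(r,\alpha).
\]
Then $\can^*(\cR/f_r)\simeq\cP/p^{\mu_r}$ and $\varphi^*(\cR/f_r)\simeq\cP/p^{\mu_{r+1}}$.

\begin{defn}\label{d:triangular}
Let $\Lambda$ be a finite set, and for $\lambda\in\Lambda$ let $(e_{\lambda,r})_{r\geq0}$ be a sequence of integers of constant parity. A chain $N$ is \emph{$\alpha$-triangular with degrees $e_{\lambda,r}$} if there are equivalences
\[
N_r\simeq\bigvee_{\lambda\in\Lambda}\Sigma^{e_{\lambda,r}}\cR/f_r
\]
and a total order on $\Lambda$ with the following property: for all $r$ and $\lambda$, the map $\pi_*(\psi_r)$ sends the summand indexed by $\lambda$ into the sum of those indexed by $\lambda'\leq\lambda$.
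\end{defn}

In this situation the diagonal entries of $\pi_*(\psi_r)$ are isomorphisms. Indeed, in each degree $\pi_*(\psi_r)$ is an isomorphism of finite groups that respects two filtrations whose corresponding stages have the same order.

\begin{lemma}\label{l:step}
Let $N$ be $\alpha$-triangular with degrees $e_{\lambda,r}$. Let $N'$ be a chain with $N'_r\simeq\Sigma^{c_r}\cR/g_r$, where $c_r$ is odd and $g_r$ is a nonzero homogeneous multiple of $f_r$. Put $c'_r=c_r+|g_r|+1$. Then $N\otimes N'$ is $\alpha$-triangular, indexed by two copies of $\Lambda$, with degrees $e_{\lambda,r}+c_r$ and $e_{\lambda,r}+c'_r$.
\end{lemma}

\begin{proof}
Consider the cofiber sequences $\Sigma^{c_r}\cR\to N'_r\to\Sigma^{c'_r}\cR$. Since $\psi'_r$ is an equivalence, $\varphi(g_r)$ and $\can(g_{r+1})$ generate the same ideal of $\pi_*\cP$, and $\psi'_r(1)$ is the class of a homogeneous unit of $\pi_*\cP$. By Lemma~\ref{l:cyclic}(1), $\psi'_r$ is homotopic to the map of cofibers induced by this unit. So it extends to a map between the base changed cofiber sequences which is multiplication by a unit on each outer term.

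Tensoring with $N_r$ gives cofiber sequences
\[
\Sigma^{c_r}N_r\to N_r\otimes_\cR N'_r\to\Sigma^{c'_r}N_r.
\]
They split, because $g_r$ is null on $N_r$ by Lemma~\ref{l:cyclic}(1). Choose a splitting for each $r$. The map $\psi_r\otimes\psi'_r$ is compatible with the sequences, and on each outer term it is a unit multiple of $\psi_r$. It is therefore triangular on homotopy groups if we place the first copy of $\Lambda$ before the second.
\end{proof}

\begin{prop}\label{p:triangular}
Let $m$ be primitive and $\alpha=\alpha(m)$. If $\alpha=0$ then $N(m)=0$. Otherwise $N(m)$ is $\alpha$-triangular, indexed by the sets $I$ with $u\in I\subset\supp(m)$, with the degrees $e_{I,r}$ of \eqref{eq:e}.
\end{prop}

\begin{proof}
For $i\in\supp(m)$ write $g_{i,r}=g_{a_i}(p^rm_i)$ and $y_{i,r}=p^rm_i/a_i$. If $\alpha=0$, then $g_{w,r}=a_w$ is a unit for all $r$, and \eqref{eq:tensor} shows that $N(m)=0$.

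Suppose $\alpha\geq1$. We claim that $f_r$ divides every $g_{i,r}$. This is clear if $g_{i,r}=p^rm_it$. If $g_{i,r}=a_i$, then $\alpha$ is finite and $p^\alpha\mid a_i$ by Lemma~\ref{l:weights}(1). This suffices, because for $r<\alpha$ we have $p^\alpha=p^rt\cdot p^{\alpha-r-1}\sigma$. Furthermore, by Lemma~\ref{l:weights}(2), $f_r$ is a unit multiple of $g_{u,r}$ for $r<\alpha$, and of $g_{w,r}$ for $r\geq\alpha$.

We now build up the tensor product \eqref{eq:tensor}, starting with the factors indexed by $u$ and $w$. If $u=w$, then $N(a_u,m_u)$ is $\alpha$-triangular with a single summand, of degree $2\lceil y_{u,r}\rceil-1$.

Suppose $u\neq w$, and consider $N(a_u,m_u)_r\otimes_\cR N(a_w,m_w)_r$. For $r<\alpha$ the first factor is a shift of $\cR/f_r$, on which $g_{w,r}$ is null. For $r\geq\alpha$ the second factor is a shift of $\cR/f_r$, on which $g_{u,r}$ is null. In both cases the tensor product is a wedge of two shifts of $\cR/f_r$. One has degree
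\[
(2\lceil y_{u,r}\rceil-1)+(2\lceil y_{w,r}\rceil-1),
\]
and we label it $\{u,w\}$. The other, which we label $\{u\}$, has degree
\[
\begin{cases}(2\lceil y_{u,r}\rceil-1)+2\lfloor y_{w,r}\rfloor & r<\alpha,\\ 2\lfloor y_{u,r}\rfloor+(2\lceil y_{w,r}\rceil-1) & r\geq\alpha.\end{cases}
\]
The first degree is even and the second is odd. So $\pi_*(\psi_r)$ is diagonal for every $r$, including $r=\alpha-1$, and this chain is $\alpha$-triangular.

Finally, we add the remaining indices $i\in\supp(m)$ one at a time, using Lemma~\ref{l:step}. Each summand is replaced by two, whose degrees are larger by $2\lceil y_{i,r}\rceil-1$ and by $2\lfloor y_{i,r}\rfloor$. We add $i$ to the label of the first. The resulting degrees are the $e_{I,r}$.
\end{proof}

\section{Calculations for regular rings}\label{s:regular}
Definition~\ref{d:triangular} only involves homotopy groups over $\bF_p$, so it places no condition on the entries of $\psi_r$ of odd degree. These can act nontrivially for general $k$. We control them by the form degree.

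\begin{theorem}\label{t:elimination}
Let $k$ be a smooth $\bF_p$-algebra and let $N$ be an $\alpha$-triangular chain with degrees $e_{\lambda,r}$. Suppose that each sequence $e_{\lambda,r}$ tends to infinity and satisfies $e_{\lambda,r}\leq e_{\lambda,r+1}$, with strict inequality for $r\geq\alpha$. Then, naturally in $k$,
\[
\pi_q\TC(k;N)\cong\bigoplus_{(j,\lambda)}H_{j,\lambda},
\]
where the sum is over $j\geq0$ and $\lambda\in\Lambda$ with $e_{\lambda,0}\equiv q-j\pmod2$. Here, with $\ell=\#\{r<\alpha: e_{\lambda,r}\leq q-j\}$,
\[
H_{j,\lambda}=\begin{cases}W_{\ell+1}\Omega^j_k/V^\ell\Omega^j_k & \text{if $e_{\lambda,r}=q-j$ for some $r\geq\alpha$},\\ W_\ell\Omega^j_k & \text{otherwise}.\end{cases}
\]
\end{theorem}

\begin{proof}
Fix equivalences and an order as in Definition~\ref{d:triangular}. Let $M_r=\pi_*(\cR_k/f_r)$. This is $D_r$ for $r<\alpha$ and $\Db_\alpha$ for $r\geq\alpha$. For a pair $(j,\lambda)$ as in the statement, put $i_r=(q-j-e_{\lambda,r})/2$ and
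\[
U_{j,\lambda}=\prod_{r\geq0}M_r^{j,i_r},\qquad U'_{j,\lambda}=\prod_{r\geq0}E_{\mu_r}^{j,i_r}.
\]
These groups vanish for $j>\dim k$. On $\pi_q$, the map $\psi\varphi-\can$ is therefore a map between finite sums
\[
\Phi\colon\bigoplus_{(j,\lambda)}U_{j,\lambda}\longrightarrow\bigoplus_{(j,\lambda)}U'_{j,\lambda}.
\]

We first show that $\Phi$ is block triangular. The maps $\varphi$ and $\can$ preserve $\lambda$ by naturality, and they preserve $j$ by Lemmas~\ref{l:D} and \ref{l:Dbar}. Consider the entry of $\psi_r$ from the summand $\lambda$ to the summand $\lambda'$. It is a $\cP$-linear self-map of $\cP/p^{\mu_{r+1}}$ of some degree. If that degree is odd, the entry raises $j$ by Lemma~\ref{l:homogeneous}. If it is even, then by Lemma~\ref{l:cyclic}(1) the entry is multiplication by an element of $\pi_*\cP$, which can be read off from $\pi_*(\psi_r)$. In that case the entry preserves $j$, is zero if $\lambda'>\lambda$, and is a unit if $\lambda'=\lambda$.

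So $\Phi$ has a nonzero component from $U_{j,\lambda}$ to $U'_{j',\lambda'}$ only if $j'>j$, or if $j'=j$ and $\lambda'\leq\lambda$. Its diagonal block sends $(\xi_r)\in U_{j,\lambda}$ to $(\eta_r)\in U'_{j,\lambda}$, where
\begin{equation}\label{eq:block}
\eta_r=\varepsilon_r\varphi(\xi_{r-1})-\can(\xi_r).
\end{equation}
Here $\xi_{-1}=0$, and the $\varepsilon_r$ are homogeneous units of $\pi_*\cP$.

Next we solve \eqref{eq:block}. The sequence $i_r$ is nonincreasing and tends to $-\infty$. Let $s$ be the number of $r$ with $i_r\geq0$. By Lemmas~\ref{l:D} and \ref{l:Dbar}:
\begin{enumerate}
\item[(a)] $\can\colon M_r^{j,i_r}\to E_{\mu_r}^{j,i_r}$ is bijective for $r\geq s$, because $i_r<0$;
\item[(b)] $\varphi\colon M_r^{j,i_r}\to E_{\mu_{r+1}}^{j,i_r}$ is bijective for $r\leq s-2$, because $i_r\geq0$, and because $i_r>i_{r+1}\geq0$ when $r\geq\alpha$.
\end{enumerate}
Let $U^\circ_{j,\lambda}\subset U_{j,\lambda}$ be the subgroup defined by $\xi_{s-1}=0$; it is the whole group if $s=0$. Given any $(\eta_r)$, the system \eqref{eq:block} has exactly one solution in $U^\circ_{j,\lambda}$. Indeed, by (a) the equations with $r=s,s+1,\ldots$ determine $\xi_s,\xi_{s+1},\ldots$ in turn. By (b) the equations with $r=s-1,\ldots,1$ determine $\xi_{s-2},\ldots,\xi_0$ in turn. The equation with $r=0$ holds automatically, since $E_0=0$.

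Thus the restriction of $\Phi$ to $\bigoplus U^\circ_{j,\lambda}$ is a finite block triangular matrix with bijective diagonal blocks, and so it is bijective. It follows that $\Phi$ is onto and that the projection
\[
\ker\Phi\longrightarrow\bigoplus_{(j,\lambda)}U_{j,\lambda}/U^\circ_{j,\lambda}
\]
is an isomorphism. As $\Phi$ is onto in every degree, $\pi_q\TC(k;N)=\ker\Phi$. All of these identifications are natural in $k$.

It remains to identify $U_{j,\lambda}/U^\circ_{j,\lambda}$, which is zero if $s=0$ and is $M_{s-1}^{j,i_{s-1}}$ otherwise. Note that $\ell=\min(s,\alpha)$. If $1\leq s\leq\alpha$, Lemma~\ref{l:D} gives $W_s\Omega^j_k$. If $s>\alpha$, Lemma~\ref{l:Dbar} gives $W_\alpha\Omega^j_k$ when $i_{s-1}>0$, and $W_{\alpha+1}\Omega^j_k/V^\alpha\Omega^j_k$ when $i_{s-1}=0$. The last case occurs exactly when $i_r=0$ for some $r\geq\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:regular}]
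Suppose first that $k$ is smooth, and use Proposition~\ref{p:split}. A primitive weight with $\alpha(m)=0$ contributes nothing to either side. For the others, Proposition~\ref{p:triangular} and Lemma~\ref{l:weights}(3) show that Theorem~\ref{t:elimination} applies to $N(m)$, and the group $H_{j,I}$ is $\cW^j_{q-j}(m,I)$. In a given degree only finitely many weights contribute, so the product over $m$ is a direct sum.

The isomorphism is natural on smooth $\bF_p$-algebras, these are finitely presented, and both sides commute with filtered colimits. Hence it extends to a natural isomorphism on filtered colimits of smooth $\bF_p$-algebras. By Popescu's theorem \cite{Po}, every regular noetherian $\bF_p$-algebra is such a colimit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:perfect}]
Apply Theorem~\ref{t:regular}. The terms with $j>0$ vanish for a perfect field, and $W_{\ell+1}(k)/V^\ell k\cong W_\ell(k)$.
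\end{proof}

\begin{example}
Let $n=1$ and $a_1=p$, so that $\alpha(m)=1$ for all $m\geq1$. The pairs in $\cJ_{2i-1}$ that contribute correspond to the $(p-1)i$ positive integers $m\leq pi$ prime to $p$. Exactly one is exceptional, namely the prime-to-$p$ part of $i$. So for regular $k$,
\[
K_q(k[x]/(x^p),(x))\cong\bigoplus_{\substack{i\geq1,\ j\geq0\\ 2i-1+j=q}}\Big((\Omega^j_k)^{\oplus((p-1)i-1)}\oplus W_2\Omega^j_k/V\Omega^j_k\Big).
\]
\end{example}

\section{Calculations of multiplicities}\label{s:count}
We finish by counting the summands. Let $a\geq2$ have prime-to-$p$ part $a'$. For $r\geq0$ and $e\in\{r,r+1\}$ put
\[
\theta_{e,r}(a)=\begin{cases}\dfrac{a}{p^e(1-z)} & v_p(a)>r,\\[2.5ex] 1+(1+z)\displaystyle\sum_{c\geq1,\ a'\nmid c}z^{2\lfloor p^ec/a\rfloor} & v_p(a)\leq r,\end{cases}
\]
and let $\Theta_{e,r}=\prod_{i=1}^n\theta_{e,r}(a_i)$. These are rational functions of $z$, as one sees by grouping the $c$ by their residue modulo $a$. For $r\geq0$ and $s\geq1$ define
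\[
P_r=\frac{z\,(\Theta_{r,r}-\Theta_{r+1,r})}{(1+z)(1-z^2)},\qquad Q_s=\frac{\Theta_{s,s-1}-\Theta_{s,s}}{1+z}.
\]
Note that $Q_s=0$ unless $s=v_p(a_i)$ for some $i$.

\begin{theorem}\label{t:count}
The number of pairs $(m,I)\in\cJ_q$ with $\ell_q(m,I)>r$ is the coefficient of $z^q$ in $P_r$. The number of exceptional pairs with $\ell_q(m,I)=s$ is the coefficient of $z^q$ in $Q_s$.

If $k$ is a finite field of characteristic $p$, then $|K_q(A,(x))|=|k|^{c_q}$, where
\[
\sum_qc_qz^q=\frac{z}{1-z^2}\Big(\frac{\Theta_{0,0}-1}{1+z}-\sum_{s\geq1}Q_s\Big).
\]
\end{theorem}

\begin{proof}
For a weight $m$ let
\[
\chi(m)=\sum_{I\subset\supp(m)}z^{\deg_I(m)}=\prod_{i=1}^n\chi_{a_i}(m_i),
\]
where $\chi_a(0)=1$ and $\chi_a(c)=z^{2\lfloor c/a\rfloor}+z^{2\lceil c/a\rceil-1}$ for $c>0$. We claim that
\begin{equation}\label{eq:Theta}
\Theta_{e,r}=\sum_{m\in p^e\bN_0^n,\ \alpha(m)>r}\chi(m).
\end{equation}
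The conditions on $m$ are imposed one coordinate at a time, so the sum is a product over $i$. If $v_p(a_i)>r$, then $m_i$ runs over all multiples of $p^e$ in $\bN_0$. These form $a_i/p^e$ residue classes modulo $a_i$, and the sum of $\chi_{a_i}$ over any one class is $1/(1-z)$. If $v_p(a_i)\leq r$, then $m_i=p^ec$ with $c=0$ or $a_i'\nmid c$, and in the latter case $\chi_{a_i}(m_i)=(1+z)z^{2\lfloor m_i/a_i\rfloor}$. This proves \eqref{eq:Theta}.

Now let $m$ be primitive, and note that $\alpha(p^rm)=\alpha(m)$. We have $\ell_q(m,I)>r$ if and only if $r<\alpha(m)$ and $\deg_I(p^rm)\leq q$. For $r<\alpha(m)$ we have $a_u\nmid p^rm_u$, and hence
\[
\sum_{I\ni u}z^{\deg_I(p^rm)}=\frac{z}{1+z}\,\chi(p^rm).
\]
Summing over the degrees $q\geq\deg_I(p^rm)$ of the correct parity multiplies this by $1/(1-z^2)$. Summing over the primitive $m$ with $\alpha(m)>r$ then gives $P_r$, by \eqref{eq:Theta}.

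The exceptional pairs with $\ell_q(m,I)=s$ are those with $\alpha(m)=s$ and $q=\deg_{I^*}(p^rm)$ for some $r\geq s$, and this $r$ is unique by Lemma~\ref{l:weights}(3). The map $I\mapsto I^*$ is a bijection from the subsets of $\supp(m)$ containing $u$ to those containing $w$. Since $a_w\mid p^rm_w$,
\[
\sum_{I\ni u}z^{\deg_{I^*}(p^rm)}=\frac{1}{1+z}\,\chi(p^rm).
\]
As $m$ and $r$ vary, $p^rm$ runs over the weights in $p^s\bN_0^n$ on which $\alpha$ takes the value $s$. By \eqref{eq:Theta} the total is $Q_s$.

For a finite field, Theorem~\ref{t:perfect} gives $\sum_qc_qz^q=\sum_rP_r$. The stated formula follows by regrouping the terms, since $\Theta_{r,r}$ tends to $1$ in $\bZ[[z]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:group}]
Write $G=C_{a_1}\times\cdots\times C_{a_n}$, where each $a_i$ is a power of $p$. Sending a generator of the $i$-th factor to $1+x_i$ identifies $k[G]$ with $A$. Every $a_i'$ is $1$, so $\theta_{e,r}(a_i)=1$ when $v_p(a_i)\leq r$. There are $\rho_r$ remaining indices, and therefore
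\[
\Theta_{e,r}=\frac{|G^{p^e}|}{(1-z)^{\rho_r}}\qquad\text{for }e\in\{r,r+1\}.
\]
Substitute this in $P_r$, and apply Theorems~\ref{t:perfect} and \ref{t:count}.
\end{proof}

\begin{example}
For $i\geq1$, Theorem~\ref{t:group} gives
\begin{align*}
K_{2i-1}(\bF_2[C_2\times C_4])&\cong K_{2i-1}(\bF_2)\oplus(\bZ/4)^{i}\oplus(\bZ/2)^{3i^2+2i},\\
K_{2i}(\bF_2[C_2\times C_4])&\cong(\bZ/2)^{3i^2+3i}.
\end{align*}
\end{example}

\begin{remark}
For a finite abelian $p$-group $G$ we also get
\[
Q_s=\frac{|G^{p^s}|}{1+z}\Big(\frac1{(1-z)^{\rho_{s-1}}}-\frac1{(1-z)^{\rho_s}}\Big),
\]
so Theorem~\ref{t:regular} gives the kernel of $K_q(k[G])\to K_q(k)$ in closed form for every regular noetherian $\bF_p$-algebra $k$. This kernel is killed by the exponent of $G$, since $p^s=V^sF^s$ kills $W_{s+1}\Omega^j_k/V^s\Omega^j_k$. Here $k$ may itself be the group algebra, over a perfect field, of a finitely generated abelian group without $p$-torsion.
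\end{remark}

\end{document}
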